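\documentclass[12pt,a4paper]{article}

\title{\bf Weakly globally linked pairs in the plane:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Clique}{Clique}
\DeclareMathOperator{\Bars}{Bar}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a graph $G$ form a weakly globally linked pair in $\R^d$ if, in at least one generic realization of $G$ in $\R^d$, their distance is determined by the edge lengths. Jord\'an and Vill\'anyi characterized these pairs for $d=2$. The longest part of their proof is a reduction to $3$-connected graphs.

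We give a short proof of the full characterization. It rests on one reduction step, valid in every dimension: a connected set of vertices can be replaced by a clique on its neighbours, provided that these neighbours are pairwise linked in the rest of the graph. Applied in a suitable order, this step handles both the $3$-connected case and the $2$-separators.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. Placing its vertices by a map $p:V\to\R^d$ gives a $d$-dimensional {\it framework} $(G,p)$, also called a {\it realization} of $G$. Another realization $(G,q)$ in $\R^d$ is {\it equivalent} to $(G,p)$ when the equation
\begin{equation}\label{eq:dist}
\|q(u)-q(v)\|=\|p(u)-p(v)\|
\end{equation}
is satisfied by every edge $uv$. The maps $p$ and $q$ are {\it congruent} when it is satisfied by every pair of vertices. If equivalence to $(G,p)$ forces congruence, then $(G,p)$ is {\it globally rigid}. We are interested in {\it generic} frameworks, whose coordinates satisfy no non-zero polynomial over $\Q$. By results of Connelly \cite{Con} and Gortler, Healy and Thurston \cite{GHT}, all generic realizations of $G$ in $\R^d$ are globally rigid as soon as one of them is. The graph itself is then called {\it globally rigid} in $\R^d$.

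Jackson, Jord\'an and Szabadka \cite{JJS} studied the same question for a single distance. The pair $\{u,v\}$ is {\it globally linked in $(G,p)$} when every realization equivalent to $(G,p)$ satisfies (\ref{eq:dist}) for this pair. For $d\geq 2$ the answer may vary from one generic realization to another. A pair that is globally linked in at least one generic realization in $\R^d$ is {\it weakly globally linked in $G$} in $\R^d$.

Jord\'an and Vill\'anyi \cite[Theorem 5.8]{JV} characterized the weakly globally linked pairs in the plane. They first settle the $3$-connected case and then show that the graph can be cut along one $2$-separator at a time. The second step is the harder one. It uses two contraction lemmas, a result on continuous motions from \cite{JJS2}, an induction with three cases for rigid graphs, and a further reduction for non-rigid graphs.

In this paper we prove the same theorem (Theorem \ref{thm:main}) by a shorter route. We show that a connected vertex set $D$ can be replaced by a clique on its neighbours whenever these are pairwise linked in $G-D$ (Lemma \ref{lem:elim}). The hypothesis concerns the neighbours of $D$, and not the pair $\{u,v\}$, so the lemma can also remove parts of the graph that are needed to keep $u$ and $v$ linked. We keep the parts that act as single bars until everything else has been removed. By then the new clique edges have made each bar redundant, and the same lemma removes the bars too. This gives one sufficient condition (Theorem \ref{thm:suff}) that applies to graphs with or without $2$-separators.

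To our knowledge, the proof in \cite{JV} is the only earlier proof of the theorem. We borrow two geometric ideas from it: shrinking connected parts of a framework towards a point and using compactness \cite[Lemma 4.1]{JV}, and choosing a point that excludes finitely many unwanted configurations \cite[Lemmas 4.6 and 4.7]{JV}. Our argument for necessity also follows \cite{JV}. No result of that paper is assumed here. Replacing a single vertex by a clique on its neighbours is an older technique, see \cite{JJS} and Tanigawa \cite[Lemma 4.1]{Tani}. For the pairs that are globally linked in {\it every} generic realization, Garamv\"olgyi \cite{Gar} proved a related gluing theorem about pairs linked on both sides of a small separator, and Jord\'an and Tanigawa \cite{JT} recently found a characterization in the plane. We do not use these results.

Section \ref{sec:pre} collects the standard facts that we need. The reduction step is proved in Section \ref{sec:elim}, the sufficient condition in Section \ref{sec:suff}, and the characterization in Section \ref{sec:plane}. Section \ref{sec:conc} contains two closing remarks.

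\section{Preliminaries}\label{sec:pre}

We identify a connected component of a graph with its vertex set. For $A\subseteq V$, the set of vertices outside $A$ with a neighbour in $A$ is denoted by $N_G(A)$. We write $\kappa_G(u,v)$ for the largest number of internally disjoint $uv$-paths in $G$. A {\it $2$-separator} of a $2$-connected graph is a pair of vertices whose deletion disconnects it. If $uv\in E$, then $G+uv$ means $G$.

\subsection{The rigidity matroid and linked pairs}

For a pair $e=xy$ of vertices, regard $\ell_e(q)=\|q(x)-q(y)\|^2$ as a polynomial in the coordinates of $q:V\to\R^d$. A set of pairs is independent in the {\it rigidity matroid} $\cR_d$ if the gradients of its polynomials are linearly independent at a generic point. By the Jacobian criterion, this happens exactly when the polynomials are algebraically independent over $\Q$.

The pair $\{x,y\}$ is {\it linked} in $G$ if $xy$ belongs to the closure of $E$ in $\cR_d$. The graph $G$ is {\it rigid} if all its vertex pairs are linked; by \cite{AR} this agrees with the definition in terms of motions. It is {\it redundantly rigid} if it is rigid and stays rigid after the deletion of any one edge. The closure axioms give the following rule.
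\begin{itemize}
\item[(L)] If $H$ is a rigid graph with $V(H)\subseteq V$, and the ends of each edge of $H$ are linked in $G$, then any two vertices of $H$ are linked in $G$.
\end{itemize}

The next fact is well known.

\begin{proposition}\label{prop:finite}
Let $(G,p)$ be generic in $\R^d$ and let $\{x,y\}$ be linked in $G$. Then $\|q(x)-q(y)\|$ takes finitely many values on the realizations $(G,q)$ equivalent to $(G,p)$.
\end{proposition}

\begin{proof}
The polynomial $\ell_{xy}$ is algebraic over $\Q(\ell_e:e\in E)$. Hence there is an identity $\sum_{j=0}^m c_j\ell_{xy}^{\,j}=0$ with $c_j\in\Q[\ell_e:e\in E]$ and $c_m\neq 0$. Equivalence gives $c_j(q)=c_j(p)$, and genericity gives $c_m(p)\neq 0$. So $\ell_{xy}(q)$ is a root of the non-zero polynomial $\sum_j c_j(p)t^j$.
\end{proof}

An {\it $\cR_2$-circuit} is a graph without isolated vertices whose edges form a circuit of $\cR_2$. In the plane, an independent graph on $n\geq2$ vertices has at most $2n-3$ edges, with equality exactly when it is rigid. By Laman's theorem \cite{Lam}, an $\cR_2$-circuit on $n$ vertices has $2n-2$ edges. In particular it is redundantly rigid and $n\geq 4$. We recall how circuits split along two vertices (see Berg and Jord\'an \cite{BJ}), together with the counting proof.

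\begin{lemma}\label{lem:circuit}
Let $C$ be an $\cR_2$-circuit, and let $A\subseteq V(C)$ be non-empty with $|N_C(A)|\leq2$ and $A\cup N_C(A)\neq V(C)$. Then $N_C(A)$ consists of two non-adjacent vertices $a,b$ of $C$, the graph $C[A\cup\{a,b\}]$ is rigid, and $C-A+ab$ is an $\cR_2$-circuit.
\end{lemma}

\begin{proof}
Put $n=|V(C)|$, $C_1=C[A\cup N_C(A)]$ and $C_2=C-A$. Both $C_i$ are proper subgraphs of $C$ with at least two vertices, so they are independent and
$$2n-2\leq |E(C_1)|+|E(C_2)|\leq 2(n+|N_C(A)|)-6\leq 2n-2.$$
Equality holds throughout. Thus $N_C(A)$ is a pair $\{a,b\}$, the graphs $C_1,C_2$ share no edge, and both are rigid. Hence $C_i+ab$ contains a circuit $Z_i$ through $ab$. By circuit elimination, the subgraph $(Z_1\cup Z_2)-ab$ of $C$ is dependent, so it equals $C$. This forces $Z_2=C_2+ab$.
\end{proof}

\subsection{Global rigidity}

We quote two classical theorems, due to Hendrickson and to Jackson and Jord\'an.

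\begin{theorem}\cite{Hen}\label{thm:hen}
In $\R^d$, every globally rigid graph with at least $d+2$ vertices is redundantly rigid.
\end{theorem}

\begin{theorem}\cite{JJ}\label{thm:JJ}
In $\R^2$, every $3$-connected redundantly rigid graph is globally rigid.
\end{theorem}

\subsection{The clique operation}

For $X\subseteq V$, the graph $\Clique(G,X)$ arises from $G[X]$ by making $N_G(D)$ a clique for each component $D$ of $G-X$. Thus two vertices of $X$ are adjacent in it exactly when $G$ has a path between them with no inner vertex in $X$. A path of $G$ with ends in $X$ becomes a path of $\Clique(G,X)$ when we skip its vertices outside $X$. Conversely, a path of $\Clique(G,X)$ expands to a walk of $G$ whose extra vertices lie outside $X$. This correspondence has two immediate consequences.
\begin{itemize}
\item[(C1)] If $X\subseteq Y\subseteq V$, then $\Clique(\Clique(G,Y),X)=\Clique(G,X)$.
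\item[(C2)] A set $S\subseteq X$ separates two vertices of $X-S$ in $\Clique(G,X)$ if and only if it separates them in $G$.
\end{itemize}

\section{Weakly globally linked pairs and cliques in $\R^d$}\label{sec:elim}

In this section and the next one, the dimension $d\geq1$ is fixed but arbitrary. Passing from $G$ to $\Clique(G,X)$ always preserves weak global linkedness (cf.\ \cite[Lemma 3.5]{JV}).

\begin{lemma}\label{lem:easy}
Let $u,v\in X\subseteq V$. If $\{u,v\}$ is weakly globally linked in $G$, then it is weakly globally linked in $\Clique(G,X)$.
\end{lemma}

\begin{proof}
Let $\{u,v\}$ be globally linked in the generic framework $(G,p)$, and let $q$ be a realization of $\Clique(G,X)$ equivalent to $p|_X$. For each component $D$ of $G-X$, the maps $p$ and $q$ are congruent on $N_G(D)$, so $q=\varphi_D\circ p$ on this set for some isometry $\varphi_D$. Extend $q$ to each $D$ by $\varphi_D\circ p$. The result is equivalent to $(G,p)$, so (\ref{eq:dist}) holds for $u,v$.
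\end{proof}

The converse fails in general: take $G=K_4-uv$, and let $X$ consist of $u$, $v$ and one more vertex. For a partial converse we need a point whose distances from a given configuration cannot be reproduced in an incongruent one. The existence of such points was shown in \cite[Lemma 4.6]{JV} by induction over affine hulls. One can simply write them down.

\begin{lemma}\label{lem:point}
Let $(p_1,\dots,p_n)$ and $(q_1,\dots,q_n)$ be incongruent sequences of points in $\R^d$, and put $z_\eps=\sum_i\eps^ip_i\big/\sum_i\eps^i$. For every sufficiently small $\eps>0$, no point $y$ satisfies $\|q_i-y\|=\|p_i-z_\eps\|$ for all $i$.
\end{lemma}

\begin{proof}
Let $m_{ij}=\frac12(\|p_i-p_j\|^2-\|q_i-q_j\|^2)$. This is a non-zero symmetric matrix with zero diagonal. Let $k$ be the index of its first non-zero row, and choose $l$ with $m_{kl}\neq0$. Note that $m_{ij}\neq0$ implies $i+j\geq 2k+1$.

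Suppose that $y$ exists for some $\eps>0$. Put $a_i=p_i-z_\eps$, $b_i=q_i-y$ and $w=\sum_i\eps^ib_i$. As $\|a_i\|=\|b_i\|$, we have $m_{ij}=b_i\cdot b_j-a_i\cdot a_j$. Since $\sum_i\eps^ia_i=0$, it follows that
$$w\cdot b_l=\sum_i m_{il}\eps^i\qquad\text{and}\qquad\|w\|^2=\sum_{i,j}m_{ij}\eps^{i+j}.$$
Moreover, $\|b_l\|=\|a_l\|$ is at most the diameter $\delta$ of $\{p_1,\dots,p_n\}$. The Cauchy--Schwarz inequality now gives
$$\Big(\sum_i m_{il}\eps^i\Big)^2\leq\delta^2\sum_{i,j}m_{ij}\eps^{i+j}.$$
The left side is $m_{kl}^2\eps^{2k}+O(\eps^{2k+1})$ and the right side is $O(\eps^{2k+1})$. So the inequality fails for all small $\eps$.
\end{proof}

The next lemma is our reduction step.

\begin{lemma}\label{lem:elim}
Let $D\subseteq V-\{u,v\}$ induce a connected subgraph of $G$, and suppose that any two vertices of $N_G(D)$ are linked in $G-D$. If $\{u,v\}$ is weakly globally linked in $G'=\Clique(G,V-D)$, then it is weakly globally linked in $G$.
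\end{lemma}

\begin{proof}
Put $N=N_G(D)$, so that $G'$ is $G-D$ with a clique added on $N$. Choose a generic framework $(G',p)$ in which $\{u,v\}$ is globally linked. By Proposition \ref{prop:finite}, the restrictions to $N$ of the realizations equivalent to $(G-D,p)$ fall into finitely many congruence classes. Let $Q$ contain one representative of each of these classes, except for the class of $p|_N$.

For $r\in Q$, let $F_r$ be the set of maps $s:D\to\R^d$ for which there is a map $t:D\to\R^d$ such that $p\cup s$ and $r\cup t$ give the same length to every edge meeting $D$. The set $F_r$ is closed. Indeed, each vertex of $D$ is joined to $N$ by a path of such edges. So, for a convergent sequence in $F_r$, the corresponding maps $t$ are bounded and have a convergent subsequence.

If $s$ is constant, then $t$ must be constant too, because $G[D]$ is connected. Since $Q$ is finite, Lemma \ref{lem:point} applied to $p|_N$ and the members of $Q$ gives a constant map $s\equiv z_\eps$ that lies in no $F_r$. The complement of $\bigcup_{r\in Q}F_r$ is therefore open and non-empty. Almost every extension of $p$ is generic, so this complement contains a map $s$ for which $p\cup s$ is generic.

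Let $(G,q)$ be equivalent to $(G,p\cup s)$. If $q|_N$ were not congruent to $p|_N$, then after an isometry we would have $q|_N=r$ for some $r\in Q$, and $t=q|_D$ would show that $s\in F_r$. Hence $q|_N$ is congruent to $p|_N$. So $(G',q|_{V-D})$ is equivalent to $(G',p)$, and (\ref{eq:dist}) holds for $u,v$.
\end{proof}

\section{A sufficient condition in $\R^d$}\label{sec:suff}

Let $X\subseteq V$. We call a component $D$ of $G-X$ a {\it bar} if $N_G(D)$ is a pair $\{a,b\}$ that is linked in $G[D\cup\{a,b\}]$. Let $\Bars(G,X)$ be the graph obtained from $G[X]$ by adding the edge $ab$ for every bar. Thus
$$G[X]\subseteq\Bars(G,X)\subseteq\Clique(G,X).$$

\begin{theorem}\label{thm:suff}
Let $u,v\in X\subseteq V$ with $|X|\geq d+2$. If $\Bars(G,X)$ is rigid and $\Clique(G,X)$ is globally rigid, then $\{u,v\}$ is weakly globally linked in $G$.
\end{theorem}

\begin{proof}
We use induction on the number of components of $G-X$. If there are none, then $G$ is globally rigid. Otherwise choose a component $D$ of $G-X$, if possible one that is not a bar.

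We claim that $\Bars(G-D,X)$ is rigid. If $D$ is not a bar, then this graph equals $\Bars(G,X)$. If $D$ is a bar, then all components are bars, so $\Bars(G,X)=\Clique(G,X)$. This graph is redundantly rigid by Theorem \ref{thm:hen}, and $\Bars(G-D,X)$ misses at most one of its edges. The claim follows.

By (L), any two vertices of $X$ are linked in $G-D$. Since $N_G(D)\subseteq X$, Lemma \ref{lem:elim} shows that it suffices to prove the conclusion for $G'=\Clique(G,V-D)$. This graph arises from $G-D$ by adding edges inside $X$. So $G'-X$ has one component fewer than $G-X$, and $\Bars(G',X)\supseteq\Bars(G-D,X)$ is rigid. Finally, $\Clique(G',X)=\Clique(G,X)$ by (C1). Thus the induction hypothesis applies to $G'$.
\end{proof}

\section{The characterization in $\R^2$}\label{sec:plane}

Throughout this section $d=2$.

\subsection{The $3$-connected case}

The following statement is \cite[Theorem 5.1]{JV}.

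\begin{theorem}\label{thm:3conn}
Let $u,v$ be non-adjacent vertices of a $3$-connected graph $G$, and let $V_0$ be the vertex set of an $\cR_2$-circuit of $G+uv$ through $uv$. The pair $\{u,v\}$ is weakly globally linked in $G$ exactly when $K=\Clique(G,V_0)$ is globally rigid.
\end{theorem}

\begin{proof}
The circuit shows that $|V_0|\geq4$ and that $G[V_0]$ is rigid. Hence $\Bars(G,V_0)$ is rigid, and Theorem \ref{thm:suff} gives sufficiency.

Now let $\{u,v\}$ be weakly globally linked in $G$. By Lemma \ref{lem:easy}, it is globally linked in some generic framework $(K,p)$. The graph $K+uv$ is $3$-connected by (C2), and it is redundantly rigid because it has a spanning $\cR_2$-circuit. So it is globally rigid by Theorem \ref{thm:JJ}. Every realization equivalent to $(K,p)$ also preserves the distance of $u$ and $v$, and is therefore congruent to $(K,p)$. Hence $K$ is globally rigid.
\end{proof}

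\subsection{Graphs with $2$-separators}

The {\it augmented graph} $\bar G$ of a $2$-connected graph $G$ is formed by making the two vertices of each $2$-separator adjacent. In \cite{JV} the {\it $3$-block} of $\{u,v\}$ is defined as the unique maximal $3$-connected subgraph of $\bar G$ containing $u$ and $v$. We use the following description of it. This is a routine fact about graph connectivity (cf.\ \cite[Lemma 5.7]{JV}, stated there without proof), which we verify for completeness.

\begin{lemma}\label{lem:block}
Let $G$ be $2$-connected, and let $\{u,v\}$ be a non-adjacent pair with $\kappa_G(u,v)\geq3$ that is not a $2$-separator. Then the $3$-block $B$ of $\{u,v\}$ exists. Its vertex set $W$ satisfies $B=\Clique(G,W)$, and
\begin{equation}\label{eq:W}
N_G(D)\text{ is a pair different from }\{u,v\}\text{ for each component }D\text{ of }G-W.
\end{equation}
In particular, $uv\notin E(B)$.
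\end{lemma}

\begin{proof}
Let $W$ be a minimal set that contains $u,v$ and satisfies (\ref{eq:W}); note that $V$ is such a set. Put $B=\Clique(G,W)$. Then $uv\notin E(B)$, and by (C2) at least three vertices are needed to separate $u$ from $v$ in $B$. So $|W|\geq5$. Suppose that $B-S$ is disconnected, where $|S|\leq2$. By (C2), $S$ is a $2$-separator of $G$, and some component $A$ of $G-S$ meets $W$ and avoids $u,v$. The components of $G-(W-A)$ are $A$ and some components of $G-W$. As $N_G(A)=S\neq\{u,v\}$, the set $W-A$ contradicts minimality. Thus $B$ is $3$-connected.

Below, $D$ ranges over the components of $G-W$. We claim that each $2$-separator $S$ of $G$ lies in some $D\cup N_G(D)$. If not, then by $2$-connectivity every vertex of each $D-S$ can reach $N_G(D)-S$ in $G-S$. Delete from $B$ the vertices of $S\cap W$ and, for each $D$ meeting $S$, the edge on $N_G(D)$. At most two elements are deleted, so the remaining graph is connected, and its edges expand to paths of $G-S$. Hence $G-S$ is connected, a contradiction.

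Each $N_G(D)$ is a $2$-separator, so the claim gives $\bar G[W]=B$ and $N_{\bar G}(D)=N_G(D)$. This pair separates $D$ from $u$ or from $v$ in $\bar G$. Therefore every $3$-connected subgraph of $\bar G$ containing $u,v$ avoids each $D$, and so lies in $B$.
\end{proof}

We can now prove the theorem of Jord\'an and Vill\'anyi \cite[Theorem 5.8]{JV}.

\begin{theorem}\label{thm:main}
Suppose that $u,v$ are non-adjacent vertices of a $2$-connected graph $G$, that $\{u,v\}$ is linked in $G$, and that $\kappa_G(u,v)\geq3$. The pair $\{u,v\}$ is weakly globally linked in $G$ exactly when one of the following holds:
\begin{itemize}
\item[(i)] $\{u,v\}$ is a $2$-separator of $G$;
\item[(ii)] $\{u,v\}$ is not a $2$-separator, and $\Clique(B,V_0)$ is globally rigid.
\end{itemize}
Here $B$ is the $3$-block of $\{u,v\}$, and $V_0$ is the vertex set of an arbitrary $\cR_2$-circuit of $B+uv$ through $uv$.
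\end{theorem}

\begin{proof}
As $\{u,v\}$ is linked, $G+uv$ contains an $\cR_2$-circuit $C$ through $uv$.

First let $\{u,v\}$ be a $2$-separator. Since $u$ and $v$ are adjacent in $C$, Lemma \ref{lem:circuit} shows that $C-\{u,v\}$ is connected. So some component $D$ of $G-\{u,v\}$ is disjoint from $C$. The pair $N_G(D)=\{u,v\}$ is then linked in $G-D$ and adjacent in $\Clique(G,V-D)$. By Lemma \ref{lem:elim}, it is weakly globally linked in $G$.

Now assume that $\{u,v\}$ is not a $2$-separator. Write $B=\Clique(G,W)$ as in Lemma \ref{lem:block}, and put $X=V(C)\cap W$. Take the components $D$ of $G-W$ that meet $C$ one after the other, and apply Lemma \ref{lem:circuit} to the current circuit with $A=V(C)\cap D$. This is allowed, since the neighbours of $A$ lie in the pair $N_G(D)=\{a,b\}$, which misses $u$ or $v$ by (\ref{eq:W}). The lemma replaces $A$ by the edge $ab$ and yields another circuit through $uv$. It also shows that $a,b\in X$, and that the circuit edges meeting $A$ form a rigid graph on $A\cup\{a,b\}$. These are edges of $G$, so $D$ is a bar of $G-X$.

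At the end we have an $\cR_2$-circuit $C^*$ through $uv$ with vertex set $X$. Every edge of $C^*-uv$ belongs to both $B$ and $\Bars(G,X)$. In particular, a set $V_0$ as in the statement exists, $|X|\geq4$, and $\Bars(G,X)$ is rigid.

Suppose that $\{u,v\}$ is weakly globally linked in $B$. Theorem \ref{thm:3conn}, applied to $B$ and $C^*$, shows that $\Clique(B,X)$ is globally rigid. This graph equals $\Clique(G,X)$ by (C1), so $\{u,v\}$ is weakly globally linked in $G$ by Theorem \ref{thm:suff}. Lemma \ref{lem:easy} gives the reverse implication. Thus the pair is weakly globally linked in $G$ if and only if it is weakly globally linked in $B$. By Theorem \ref{thm:3conn}, for every choice of $V_0$ the latter is equivalent to the global rigidity of $\Clique(B,V_0)$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Comparison with the original proof}

Apart from basic properties of the rigidity matroid, we have quoted Laman's theorem, Theorems \ref{thm:hen} and \ref{thm:JJ}, and the fact that global rigidity is a generic property. All of these are also used in \cite{JV}. Lemmas \ref{lem:point} and \ref{lem:elim} and Theorem \ref{thm:suff} take the place of the two contraction lemmas and their auxiliary results \cite[Lemmas 4.1, 4.4, 4.6 and 4.7]{JV}. Together with the count in Lemma \ref{lem:circuit}, they also replace the whole analysis of $2$-separators in \cite[Lemmas 5.2--5.5]{JV}. In particular, the result on continuous motions from \cite{JJS2} is no longer needed.

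\subsection{Higher dimensions}

The lemmas of Section \ref{sec:elim} also give the following equivalence in every dimension.

\begin{corollary}
Let $u,v\in X\subseteq V$, where $G[X]$ is rigid in $\R^d$. Then, in $\R^d$, the pair $\{u,v\}$ is weakly globally linked in $G$ exactly when it is weakly globally linked in $\Clique(G,X)$.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{lem:easy}. For the other, apply Lemma \ref{lem:elim} to the components of $G-X$ in any order. Its hypothesis holds at each step, because the graph induced on $X$ only gains edges and so stays rigid. By (C1), the last graph is $\Clique(G,X)$.
\end{proof}

When $\Clique(G,X)$ is globally rigid, this recovers the $d$-dimensional sufficient condition of \cite[Theorem 4.5]{JV}, without the assumption that $G$ is $(d+1)$-connected.

\end{document}
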